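# Exact Formulas and Optimal Bounds for Intrinsic Capacities

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the intrinsic state of a channel is known at both terminals, the upper and lower intrinsic capacities are the extreme values of the expected log-rank over all decompositions into deterministic channels. We give a closed formula for the upper intrinsic capacity of every channel. For a channel with $m$ inputs, we determine the lower intrinsic capacity to within $\log(1+\ln m)$ bits by a linear program of polynomial size. Unless P = NP, no polynomial-time algorithm reduces this error to $(1-\epsilon)\log\ln m$. If one alphabet has at most three letters, we obtain a closed formula. A conjecture of Yang, Xu, Chen and Zhang on the optimal decompositions holds for exactly these alphabet sizes.

## 1. Introduction

A noisy channel $W$ with $m$ inputs and $n$ outputs can be realized by drawing a random map $D$ and applying it to the input. Yang, Xu, Chen and Zhang [1] call $D$ the *intrinsic state*. If both terminals observe $D$, the capacity is $\mathbb E\log\operatorname{rank}D$. Since $W$ fixes only the marginals of $D$, this capacity ranges over an interval $[\underline{\mathrm{IC}}_{11}(W),\overline{\mathrm{IC}}_{11}(W)]$.

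Theorems 3.3 and 3.4 of [1] find both endpoints when one alphabet is binary, and the upper endpoint under certain conditions on the column sums. Otherwise they give bounds, whose gap can be of order $\log\min(m,n)$.

Constant maps carry no information, so one might expect a minimizing decomposition to use them as often as possible. This is Conjecture 4.11 of [1]. Consider, however,
$$
W_0=\frac13\begin{pmatrix}3&0&0&0\\1&0&1&1\\1&1&0&1\\1&1&1&0\end{pmatrix}.\tag{1}
$$
A constant map can be extracted from $W_0$ with probability $1/3$. We will see that extracting it with any positive probability is suboptimal, because it forces maps of rank at least three into the decomposition.

Our contributions are the following.

1) We determine $\underline{\mathrm{IC}}_{11}(W)$ to within $\log(1+\ln m)$ bits for every channel (Theorem 3.2). This accuracy is asymptotically optimal among polynomial-time methods, unless P = NP (Theorem 3.3).

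2) We find $\underline{\mathrm{IC}}_{11}(W)$ exactly when $\min(m,n)\le3$. We prove the conjecture in this range and disprove it for every other pair $(m,n)$ (Theorem 3.4).

3) We find $\overline{\mathrm{IC}}_{11}(W)$ exactly for every channel (Theorem 3.5), and deduce results for state information at the encoder alone (Proposition 3.6).

The closest work besides [1] concerns couplings and channel simulation. Makur and Singh [2] bound $\mathbb E\operatorname{rank}D$ below by $\sum_j\max_iW_{i,j}$ and give a condition for equality. In [3] they raise the problem of bounding the gap for general channels. Proposition 4.2 gives such a bound, and Appendix A.3 shows it to be asymptotically sharp. The same sum governs exact simulation with non-signalling assistance [4], and the rounding of non-signalling strategies for approximate simulation is studied in [5]. Statement numbers for [1] refer to its arXiv version, the only version we have compared in full.

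Section 2 fixes notation and Section 3 states the results. The proofs are in Section 4, except for the hardness constructions, which are in Appendix A.

## 2. Notations

- $[m]=\{1,\dots,m\}$, $x\wedge y=\min(x,y)$, $x\vee y=\max(x,y)$, and $(x)_+=x\vee0$.
- $\log$ is the binary logarithm and $\ln$ is the natural one.
- A channel is an $m\times n$ stochastic matrix with $m,n\ge2$. We put $o=m\wedge n$.
- $W_{i,*}$ is the $i$-th row of $W$, $(\mathbf 1W)_j$ is its $j$-th column sum, and $\mathrm C(W)$ is its capacity.
- $\mathcal D$ is the set of zero-one channels, identified with maps $[m]\to[n]$. The rank of a map is the size of its range.
- $\mathrm U_j$ is the constant map with value $j$.

## 3. Definitions and Main Results

Following [1], let $\operatorname{dec}(W)$ be the set of distributions $\lambda$ on $\mathcal D$ with $\sum_D\lambda_DD=W$. Let $\Gamma_\lambda(r)$ be the $\lambda$-probability of rank $r$, and put
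$$
\mathrm C_{11}(\lambda)=\sum_r\Gamma_\lambda(r)\log r .
$$
Let $\mathrm C_{10}(\lambda)$ be the capacity when only the encoder knows $D$ causally. It is the capacity of the channel that takes a strategy $u\colon\mathcal D\to[m]$ to the output $D(u(D))$, and it is at most $\mathrm C_{11}(\lambda)$.

For $f\in\{10,11\}$, the minimum and maximum of $\mathrm C_f$ over $\operatorname{dec}(W)$ are $\underline{\mathrm{IC}}_f(W)$ and $\overline{\mathrm{IC}}_f(W)$. Both are attained [1, Theorem A.1].

Our results use the parameters
$$
\delta(W)=\sum_j\min_iW_{i,j},\qquad
\tau(W)=\sum_j\max_iW_{i,j},\qquad
\rho(W)=\sum_j\bigl(1\wedge(\mathbf 1W)_j\bigr),
$$
and the largest number $d(W)\le m$ of nonzero entries in a column. We omit the argument when it is $W$. The maximum of $\Gamma_\lambda(1)$ over $\operatorname{dec}(W)$ is $\delta$ [1, Proposition 4.8].

**Definition 3.1.** $L(W)$ is the minimum of $\sum_{r=1}^op_r\log r$ over all representations
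$$
W=\sum_{r=1}^op_rV_r,\tag{2}
$$
where $p$ is a distribution and each $V_r$ is a channel with $\tau(V_r)\le r$.

This is a linear program with $O(mno)$ variables and constraints. The variables are the $p_r$, the entries of the matrices $p_rV_r$, and an upper bound for the entries of each column of each $p_rV_r$.

**Theorem 3.2.** *For every channel $W$,*
$$
(1-\delta)\vee\mathrm C(W)\le L(W)\le\underline{\mathrm{IC}}_{11}(W)\le L(W)+\log(1+\ln d).
$$
*For every $\epsilon>0$, there are channels with arbitrarily large $m$ such that $\underline{\mathrm{IC}}_{11}(W)>L(W)+\log\ln m-\epsilon$.*

Thus $L(W)$ dominates both lower bounds in [1]. To compare it with other methods, say that an algorithm has *width* $w$ if, given a rational channel $W$, it returns an interval of length at most $w$ containing $\underline{\mathrm{IC}}_{11}(W)$. Up to an arbitrarily small rounding error, Theorem 3.2 gives width $\log(1+\ln d)$ in polynomial time.

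**Theorem 3.3.** *Let $0<\epsilon<1$.*

*(a) Unless P = NP, no polynomial-time algorithm has width $(1-\epsilon)\log\ln m$ for all large $m$.*

*(b) For every sufficiently large constant $d_0$, unless P = NP, no polynomial-time algorithm has width $\log\ln d_0-\epsilon$ on the channels with $d(W)\le d_0$.*

*(c) Unless NP has deterministic quasi-polynomial-time algorithms, no polynomial-time algorithm has width $\log\ln m-\epsilon$ for all large $m$.*

**Theorem 3.4.** *If $m\wedge n\le3$, then*
$$
\underline{\mathrm{IC}}_{11}(W)=L(W)=1-\delta+(\tau+\delta-2)_+\log\tfrac32,
$$
*and every minimizer $\lambda$ has $\Gamma_\lambda(1)=\delta$. If $m\wedge n\ge4$, there is an $m\times n$ channel with $\delta=1/3$ for which every minimizer has $\Gamma_\lambda(1)=0$.*

**Theorem 3.5.** *For every channel $W$, with $k=\lfloor\rho\rfloor$,*
$$
\overline{\mathrm{IC}}_{11}(W)=\log k+(\rho-k)\log\frac{k+1}k .
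$$
*A decomposition $\lambda$ is a maximizer iff $\Gamma_\lambda(k)=k+1-\rho$ and $\Gamma_\lambda(k+1)=\rho-k$.*

**Proposition 3.6.**

*(a) For every channel, $\log\rho-\log\mathrm e\le\overline{\mathrm{IC}}_{10}(W)\le\log\rho$.*

*(b) Theorem 3.3(a) also holds for $\underline{\mathrm{IC}}_{10}$.*

*(c) Deciding whether $\overline{\mathrm{IC}}_{10}(W)=1$ is NP-hard, even for $m=2$.*

Part (c) concerns one of the two binary cases left open in [1].

**Example 3.7.** The channel
$$
W=\begin{pmatrix}0.3&0.3&0.4\\0.2&0.5&0.3\\0.4&0.1&0.5\end{pmatrix}
$$
has $\delta=0.6$, $\tau=1.4$ and $\rho=2.8$. Theorems 3.4 and 3.5 give $\underline{\mathrm{IC}}_{11}(W)=0.4$ and $\overline{\mathrm{IC}}_{11}(W)=0.2+0.8\log3$. These agree with the values computed by linear programming in [1, Example C.2].

## 4. Proofs of Main Results

### 4.1. $\underline{\mathrm{IC}}_{11}(W)$ and $\overline{\mathrm{IC}}_{11}(W)$

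We begin with the constraints that the linear program places on $p$.

**Proposition 4.1.** *Every $\lambda\in\operatorname{dec}(W)$ gives a representation (2) with $p_r=\Gamma_\lambda(r)$. Every representation (2) satisfies*
$$
p_1\le\delta,\qquad\sum_rrp_r\ge\tau,\qquad\sum_rp_r\log r\ge\mathrm C(W).
$$

*Proof.* The function $\tau$ is convex, and $\tau(D)=\operatorname{rank}D$ on $\mathcal D$. Hence we may take $V_r$ to be the conditional mean of $D$ given rank $r$, or any constant map if $\Gamma_\lambda(r)=0$.

In any representation, $\tau(V_1)\le1$ forces the rows of $V_1$ to be equal, so $p_1\le\delta$. The second inequality follows from the convexity of $\tau$.

For any channel $V$, let $q_j=\max_iV_{i,j}$. Every row of $V$ has divergence at most $\log\tau(V)$ from the distribution $q/\tau(V)$, so $\mathrm C(V)\le\log\tau(V)$. Convexity of capacity in the channel now gives the third inequality. ∎

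The next proposition uses the Poisson coupling found in [6, 7]. Its analysis follows the exponential-clock argument for set cover in [8].

**Proposition 4.2.** *Every channel $V$ has a decomposition with $\mathbb E\operatorname{rank}D\le\tau(V)(1+\ln d(V))$.*

*Proof.* Discard the zero columns and put $q_j=\max_iV_{i,j}$. For each output $j$, run an independent Poisson process $N_j$ of rate $q_j$. Give its points independent marks, uniform on $(0,q_j]$.

Input $i$ *accepts* a point of $N_j$ if its mark is at most $V_{i,j}$. Let $T_i$ be the time of the first point accepted by $i$, and let $D(i)$ be the index of the process containing that point. The points accepted by $i$ form independent Poisson processes of rates $V_{i,j}$. Hence $D(i)$ has law $V_{i,*}$, and $T_i$ is exponential with mean one.

Let $S_j=\max\{T_i:V_{i,j}>0\}$. This is a stopping time for the joint filtration of the marked processes. By the union bound,
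$$
\mathbb ES_j\le\int_0^\infty\bigl(1\wedge d(V)\,\mathrm e^{-t}\bigr)\,dt=1+\ln d(V).
$$
If $j$ is in the range of $D$, then $N_j(S_j)\ge1$. Optional stopping for the martingale $N_j(t)-q_jt$ gives
$$
\Pr\{j\in\operatorname{range}D\}\le\mathbb EN_j(S_j)=q_j\,\mathbb ES_j.
$$
Summing over $j$ completes the proof. ∎

*Proof of Theorem 3.2.* Proposition 4.1 gives $L(W)\le\underline{\mathrm{IC}}_{11}(W)$ and $L(W)\ge\mathrm C(W)$. It also gives $L(W)\ge1-\delta$, since $\sum_rp_r\log r\ge1-p_1$.

Take an optimal representation (2). If $p_r>0$, then $d(V_r)\le d$. By Proposition 4.2 and Jensen's inequality, $V_r$ has a decomposition with
$$
\mathbb E\log\operatorname{rank}D\le\log r+\log(1+\ln d).
$$
Mixing these decompositions with weights $p_r$ proves the upper bound. The channels showing sharpness are constructed in Appendix A.3. ∎

For small alphabets the rounding loses nothing. The coupling used below for $m=3$ is of the kind constructed in [2].

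**Proposition 4.3.** *If $m\wedge n\le3$ and $\delta(V)=0$, then $V$ has a decomposition with $\Gamma_\lambda(3)\le(\tau(V)-2)_+$.*

*Proof.* After repeating a row or appending a zero column, we may assume that $m=3$ or $n=3$. Put $q_j=\max_iV_{i,j}$ and $s=1\wedge(3-\tau(V))$. It suffices to obtain rank at most two with probability at least $s$.

Suppose $n=3$. Since $\sum_j(1-q_j)=3-\tau(V)$, there are numbers $0\le s_j\le1-q_j$ with sum $s$. Let the random set $S$ equal $[3]\setminus\{j\}$ with probability $s_j$, and $[3]$ with probability $1-s$. For every input $i$ and every nonempty $J\subseteq[3]$,
$$
\sum_{j\in J}V_{i,j}\le\Pr\{S\cap J\ne\emptyset\}.
$$
Indeed, the right side is $1-s_j\ge q_j$ if $J=\{j\}$, and is $1$ if $|J|\ge2$. By the weighted form of Hall's theorem, $S$ can be coupled with a variable $D(i)$ of law $V_{i,*}$ so that $D(i)\in S$. Taking these variables conditionally independent given $S$ produces the required decomposition.

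Suppose $m=3$. For each pair $\{i,i'\}$ of inputs, consider the vector $V_{i,*}\wedge V_{i',*}$. Every column of $V$ contains a zero. So these three vectors have disjoint supports, and their total mass is
$$
\sum_j\bigl((\mathbf 1V)_j-q_j\bigr)=3-\tau(V).
$$
Scale them down to vectors $w^{ii'}$ of total mass $s$. On disjoint events of probabilities $w^{ii'}_j$, set $D(i)=D(i')=j$. The probability assigned so far to $D(i)=j$ is at most $V_{i,j}$. Each $D(i)$ can therefore be completed to have law $V_{i,*}$. On the chosen events the rank is at most two. ∎

*Proof of Theorem 3.4.* Let $o\le3$, with $p_3=0$ if $o=2$. In any representation (2), Proposition 4.1 gives $2-p_1+p_3\ge\tau$. Hence
$$
\sum_rp_r\log r=1-p_1+p_3\log\tfrac32\ \ge\ F(p_1),\qquad
F(x):=1-x+(\tau+x-2)_+\log\tfrac32 .
$$
The function $F$ is strictly decreasing and $p_1\le\delta$. So the objective is at least $F(\delta)$, with equality only if $p_1=\delta$.

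It remains to attain $F(\delta)$, which is trivial if $\delta=1$. Otherwise write
$$
W=\sum_j\bigl(\min_iW_{i,j}\bigr)\mathrm U_j+(1-\delta)V.
$$
Then $\delta(V)=0$ and $\tau(V)=(\tau-\delta)/(1-\delta)$. Applying Proposition 4.3 to $V$ yields $\lambda\in\operatorname{dec}(W)$ with $\Gamma_\lambda(1)=\delta$ and $\Gamma_\lambda(3)\le(\tau+\delta-2)_+$. Thus $\mathrm C_{11}(\lambda)\le F(\delta)$, which proves the first assertion.

Now let $o\ge4$. Extend the matrix (1) to size $m\times n$ by repeating its first row and appending zero columns. The resulting channel has $\delta=1/3$.

For $j=2,3,4$, let $D_j$ send the two inputs in $\{2,3,4\}\setminus\{j\}$ to $j$, and all other inputs to $1$. The channel is $(D_2+D_3+D_4)/3$, so its lower intrinsic capacity is at most $1$.

In any decomposition $\lambda$, the range of $D$ contains $1$ and lies in $[4]$. For $j\in\{2,3,4\}$, the $(j,j)$ entry of the channel is zero. So if the range lies in $\{1,j\}$, then $D(j)=1$. Therefore
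$$
\Gamma_\lambda(1)+\Pr\{\operatorname{range}D=\{1,j\}\}\le\tfrac13 .
$$
Summing over $j$ gives $\Gamma_\lambda(2)\le1-3\Gamma_\lambda(1)$. It follows that
$$
\mathrm C_{11}(\lambda)\ge(1-\Gamma_\lambda(1))\log3-\Gamma_\lambda(2)\log\tfrac32\ge1+\Gamma_\lambda(1)\log\tfrac98 .
$$
Hence the minimum is $1$, and every minimizer has $\Gamma_\lambda(1)=0$. ∎

For the upper intrinsic capacity, we add one constraint to the generalized Birkhoff–von Neumann theorem [1, Theorem 4.7]. The resulting integrality statement is a special case of the bihierarchy theorem [9].

**Proposition 4.4.** *Every channel has a decomposition in which $\operatorname{rank}D\in\{\lfloor\rho\rfloor,\lceil\rho\rceil\}$ and $\mathbb E\operatorname{rank}D=\rho$.*

*Proof.* Let $J=\{j:(\mathbf 1W)_j<1\}$ and $\sigma=\sum_{j\in J}(\mathbf 1W)_j$. Then $\rho=n-|J|+\sigma$. The channel $W$ lies in the polytope of channels $V$ satisfying
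$$
(\mathbf 1V)_j\le1\ \ (j\in J),\qquad(\mathbf 1V)_j\ge1\ \ (j\notin J),\qquad
\lfloor\sigma\rfloor\le\sum_{j\in J}(\mathbf 1V)_j\le\lceil\sigma\rceil .
$$
This is a network-flow polytope with integer bounds. Each input supplies one unit and sends $V_{i,j}$ to output $j$. The outputs in $J$ reach the sink through one shared arc, and the others reach it directly. The vertices of the polytope are therefore integral, that is, deterministic.

For every vertex $D$,
$$
\operatorname{rank}D=n-|J|+\sum_{j\in J}(\mathbf 1D)_j\in\{\lfloor\rho\rfloor,\lceil\rho\rceil\}.
$$
The middle expression is affine in $D$ and equals $\rho$ at $W$. So any representation of $W$ as a mixture of vertices has both properties. ∎

*Proof of Theorem 3.5.* In every decomposition, the union bound gives
$$
\Pr\{j\in\operatorname{range}D\}\le1\wedge(\mathbf 1W)_j,
$$
so $\mathbb E\operatorname{rank}D\le\rho$. Let $\phi$ be the increasing affine function that agrees with $\log$ at $k$ and $k+1$. For positive integers $r$ we have $\log r\le\phi(r)$, with equality only at $k$ and $k+1$. Hence
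$$
\mathrm C_{11}(\lambda)\le\phi(\mathbb E\operatorname{rank}D)\le\phi(\rho).
$$
Equality holds throughout iff the rank lies in $\{k,k+1\}$ and has mean $\rho$. Proposition 4.4 supplies such a decomposition. ∎

### 4.2. $\underline{\mathrm{IC}}_{10}(W)$ and $\overline{\mathrm{IC}}_{10}(W)$

**Proposition 4.5.** *If every map in the support of $\lambda$ has rank at least $r$, then $\mathrm C_{10}(\lambda)\ge\log((r+1)/\mathrm e)$.*

*Proof.* Let $\xi_1,\dots,\xi_n$ be independent, uniform on $[0,1]$, and independent of $D$. They define a random strategy: choose an input whose output $Y$ has the smallest $\xi$-value in the range of $D$. Then $\mathbb E\xi_Y\le1/(r+1)$.

With $h$ denoting differential entropy, data processing gives
$$
\mathrm C_{10}(\lambda)\ge I(\xi;Y)\ge\sum_j\Pr\{Y=j\}\,D_{\mathrm{KL}}(P_{\xi_j|Y=j}\|P_{\xi_j})=-h(\xi_Y\mid Y)\ge-h(\xi_Y).
$$
A nonnegative variable of mean $\mu$ has differential entropy at most $\log(\mathrm e\mu)$, and the claim follows. ∎

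*Proof of Proposition 3.6.* The lower bound in (a) follows from Propositions 4.4 and 4.5, since $\lfloor\rho\rfloor+1>\rho$. The upper bound follows from $\mathrm C_{10}\le\mathrm C_{11}$ and Theorem 3.5. Part (b) is proved in Appendix A.2.

For (c), let both rows of $W$ equal a positive distribution $p$. For any decomposition and any strategy $u$, the output law satisfies $P_u\le2p$. Hence $D_{\mathrm{KL}}(P_u\|p)\le1$, with equality only if the support of $P_u$ has $p$-mass $1/2$. Since capacity is at most $\max_uD_{\mathrm{KL}}(P_u\|p)$, the value $1$ requires a set $J$ with $p(J)=1/2$.

Conversely, given such a set, draw one output from $p$ conditioned on $J$ and one from $p$ conditioned on its complement. Assign them to the two inputs in uniformly random order. This is a decomposition of $W$ in which the encoder can send one noiseless bit. Thus PARTITION reduces to the stated problem. ∎

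## 5. Conclusion

With the state known at both terminals, the upper intrinsic capacity depends only on the number $\rho(W)$. The lower intrinsic capacity is NP-hard to compute, and the best error attainable in polynomial time is $(1+o(1))\log\ln m$, unless P = NP. The conjecture of [1] holds for precisely those alphabet sizes with $m\wedge n\le3$.

The finer threshold $\log\ln m-\epsilon$ in Theorem 3.3(c) uses a stronger assumption than P ≠ NP, and we do not know whether this is necessary. We have not treated state information at the decoder alone.

## Appendix A. Hardness and Sharpness Constructions

The range of every map in a decomposition must meet the support of every row, which links our problem to set cover. The additional difficulty is that the transition probabilities must be specified without knowing a small cover. Sections A.2 and A.3 overcome this in two different ways.

### A.1. From games to covers

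A *projection game* consists of:

- a bipartite multigraph on $\mathcal U\cup\mathcal V$, in which all vertices of $\mathcal U$ have the same positive degree;
- label sets $A$ and $B$;
- a partial map $\pi_e\colon A\to B$ for each edge $e$.

Its *value* is the largest fraction of edges $e=(u,v)$ with $\pi_e(a(u))=b(v)$, over labelings $a\colon\mathcal U\to A$ and $b\colon\mathcal V\to B$. Its $\ell$-fold product has $\ell$-tuples as vertices, edges and labels, with the maps acting coordinatewise. We use three published results.

**(F1)** [10] If a projection game has value at most $\omega$, its $\ell$-fold product has value at most $(2\sqrt\omega/(1+\omega))^{\ell/2}$.

**(F2)** [11] There is a constant $C$ with the following property. For $\omega=\omega(N)\le1/2$, 3SAT on inputs of size $N$ reduces to distinguishing projection games of value $1$ from those of value at most $\omega$. The graph has size $N^{1+o(1)}\operatorname{poly}(1/\omega)$, and $\log|A|,\log|B|\le\omega^{-C}$. The reduction takes time polynomial in the sizes of the graph and the label sets.

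**(F3)** [12] For some $\eta>0$, it is NP-hard to distinguish 3-colorable 5-regular graphs from 5-regular graphs in which every 3-coloring leaves at least an $\eta$ fraction of the edges monochromatic.

The following set system is the standard one of [13, 14], in essentially the form used in [15].

Let $K\ge2$ and $t\ge1$ be integers. Call $Z\subseteq[K]^B$ *$t$-avoiding* if, for every partial map $g\colon B\to[K]$ defined on at most $t$ points, some $z\in Z$ differs from $g$ at all those points.

Given a game and such a family, let $X$ consist of the tuples
$$
x=(v,e_1,\dots,e_K,z),
$$
where $e_i=(u_i,v)$ are edges at $v$ and $z\in Z$. Put $Y=\mathcal U\times A$ and $k=|\mathcal U|$. We say that $(u,a)\in Y$ *covers* $x$ if, for some $i$, we have $u=u_i$ and $z(\pi_{e_i}(a))=i$. A *cover* is a subset of $Y$ that covers every element of $X$.

**Proposition A.1.** *If the value is $1$, there is a cover of size $k$. If the value is less than $1/(K^3t^2)$, every cover has size greater than $kt(K-1)/K^2$.*

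*Proof.* Given perfect labelings $a,b$, the element $x$ is covered by $(u_i,a(u_i))$ with $i=z(b(v))$. This proves the first claim.

Suppose $S$ is a cover with $|S|\le kt(K-1)/K^2$, and put $\Lambda_u=\{a:(u,a)\in S\}$. Choose $v$ with probability proportional to its degree. Then choose $e_1,\dots,e_K$ independently and uniformly among the edges at $v$. Each $u_i$ is uniform on $\mathcal U$, so
$$
\mathbb E\sum_i|\Lambda_{u_i}|\le t(1-1/K).
$$
By Markov's inequality, $\sum_i|\Lambda_{u_i}|\le t$ with probability at least $1/K$.

On this event, the sets $B_i=\pi_{e_i}(\Lambda_{u_i})$ are not pairwise disjoint. Otherwise, define $g=i$ on $B_i$ and choose $z\in Z$ avoiding $g$. The element $(v,e_1,\dots,e_K,z)$ would then be uncovered.

Consequently there are fixed indices $i\ne j$ such that, with probability at least $1/K^3$, the sets $B_i$ and $B_j$ meet and both lists have size at most $t$.

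Now label each $u$ by a uniform element of $\Lambda_u$. Independently, label each $v$ by $\pi_{e'}(a')$, where $e'=(u',v)$ is a uniform edge at $v$ and $a'$ is uniform in $\Lambda_{u'}$. Use arbitrary labels where these rules are undefined. The expected fraction of satisfied edges is at least $1/(K^3t^2)$, which proves the second claim. ∎

### A.2. Proof of Theorem 3.3(a) and Proposition 3.6(b)

The idea is to add auxiliary outputs, so that each input needs the unknown cover only rarely. The channel can then allocate enough probability to every candidate member of that cover.

**The game.** Put $\gamma=\epsilon/2$ and $\beta=\gamma/(2C)$. Apply (F2) with $\omega=(\log N)^{-\beta}$, and take the $\lceil16/\beta\rceil$-fold product. By (F1), for large $N$ we obtain in polynomial time a game with
$$
\log|A|,\ \log|B|\le(\log N)^\gamma .
$$
Its value is $1$ if the formula is satisfiable, and at most $(\log N)^{-3}$ otherwise.

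Take $K=2$ and $t=\lfloor(\log N)^{1-\gamma}\rfloor$. Let $Z$ consist of all maps $B\to[2]$ that take the value $2$ at most $t$ times. This family is $t$-avoiding, and $|Z|\le(|B|+1)^t=N^{O(1)}$.

By Proposition A.1, there is a cover of size $k$ in the satisfiable case. Otherwise every cover has size greater than $kt/4$. Each $x\in X$ is covered by at most $2|A|$ members of $Y$.

**The channel.** Put $\theta=\lceil\log N\rceil^{-2}$ and $R=2|A|t/\theta$. The inputs are the triples $(x,s,T)$ with $x\in X$, $s\in[k]$, $T\subseteq[R]$ and $|T|=t$. The outputs are the members of $Y$ and the auxiliary pairs $(s,r)\in[k]\times[R]$.

On input $(x,s,T)$, each $y\in Y$ covering $x$ has probability $t/R$. These probabilities total at most $\theta$. The remaining probability is spread uniformly over the pairs $(s,r)$ with $r\notin T$, so each of them receives at least $(1-\theta)/R$.

Since $\log R=O((\log N)^\gamma)$, we have $R^t=N^{O(1)}$. Thus this channel $W$ is constructed in polynomial time, and $m,n=N^{O(1)}$.

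**Satisfiable case.** Fix a cover $S$ of size $k$, and for each $x$ fix a member $y_x\in S$ covering it. For $r\in[R]$, define
$$
D_r(x,s,T)=\begin{cases}(s,r),&r\notin T,\\ y_x,&r\in T.\end{cases}
$$
Each $D_r$ has rank at most $2k$. Their average $P$ gives probability $t/R$ to $y_x$, and $1/R$ to each $(s,r)$ with $r\notin T$. Hence $W\ge(1-\theta)P$ entrywise, so $W=(1-\theta)P+\theta W'$ for some channel $W'$. Decomposing $W'$ arbitrarily gives, for large $N$,
$$
\underline{\mathrm{IC}}_{11}(W)\le\log(2k)+\theta\log n\le\log k+2.\tag{3}
$$

**Unsatisfiable case.** Let $D$ have positive probability in some decomposition of $W$. If its range contains a cover, then $\operatorname{rank}D>kt/4$.

Otherwise some $x$ is not covered by the range. For each $s$, the range must then contain more than $t$ pairs $(s,r)$. If it did not, some $T$ would contain all their second coordinates, and the input $(x,s,T)$ would have no permitted output in the range. So $\operatorname{rank}D>kt$.

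In both cases $\operatorname{rank}D>kt/4$, and therefore
$$
\underline{\mathrm{IC}}_{11}(W)>\log k+\log t-2.\tag{4}
$$

The gap between (3) and (4) is $(1-\gamma)\log\log N-O(1)$, whereas $\log\ln m\le\log\log N+O(1)$. For large $N$, an interval of length $(1-\epsilon)\log\ln m$ cannot meet both ranges, so it decides satisfiability. This proves Theorem 3.3(a).

For $\underline{\mathrm{IC}}_{10}$, inequality (3) remains valid because $\mathrm C_{10}\le\mathrm C_{11}$. By Proposition 4.5, inequality (4) loses at most $\log\mathrm e$. This proves Proposition 3.6(b). ∎

### A.3. Proof of Theorem 3.3(b), (c) and sharpness in Theorem 3.2

Here symmetry determines the probabilities exactly. Permuting colors to generate many covers is an idea from [12]. The use of constant parameters to bound the set sizes follows [16].

Fix $K\ge3$ with $(K-1)(K-2)/K^2>2^{-\epsilon}$. Implied constants below may depend on $K$. We may assume $\eta\le1/5$ in (F3).

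**The game.** Let $G$ be a 5-regular graph on $N$ vertices. Form the game whose left vertices are the edges of $G$ and whose right vertices are the vertices of $G$, joined by incidence. A left label is one of the six proper colorings of an edge. It projects to the color of the relevant endpoint.

In the negative case of (F3), this game has value at most $1-\eta/2$. Given $t\ge2$, (F1) provides $\ell=O(\log t)$, with $\ell\to\infty$ as $t\to\infty$, for which the $\ell$-fold product then has value less than $1/(K^3t^2)$.

The product graph is simple, with left degree $2^\ell$ and right degree $5^\ell$. We have $|A|=6^\ell$ and $|B|=3^\ell$, and every $\pi_e$ is $2^\ell$-to-one and onto.

**The avoiding family.** There are at most $Q=(1+K3^\ell)^t$ partial maps to avoid. A uniformly random $z$ avoids each with probability at least $(1-1/K)^t\ge\mathrm e^{-t/(K-1)}$.

Repeatedly choose a map $z$ that avoids as many of the remaining partial maps as possible. The process ends after at most $1+\mathrm e^{t/(K-1)}\ln Q$ steps. Exhaustive search therefore constructs, in time $2^{\operatorname{poly}(t)}$, a $t$-avoiding family with
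$$
\ln|Z|\le\frac t{K-1}+O(\log t).
$$

**The channel.** Take inputs $X$ and outputs $Y$. Put $W_{x,y}=6^{-\ell}$ if $y$ covers $x$, and $W_{x,y}=0$ otherwise.

For each $b\in B$, the index $i=z(b)$ and the $2^\ell$ labels in $\pi_{e_i}^{-1}(b)$ give outputs covering $x$. These are all the covering outputs, and they are distinct because the graph is simple. So each row has exactly $6^\ell$ nonzero entries, and $W$ is a channel.

Counting gives $\tau(W)\le k$, $d(W)\le2^\ell5^{\ell K}|Z|$ and $m=N^\ell5^{\ell K}|Z|$. In particular,
$$
\ln d(W)\le\frac t{K-1}+O(\log t),\qquad
\ln m\le\frac t{K-1}+O(\log t\,\log N).\tag{5}
$$

**The gap.** Suppose $G$ is 3-colorable. Apply independent uniform permutations of the colors to a fixed proper coloring, one permutation in each of the $\ell$ coordinates. This gives random perfect labelings $a,b$ in which each $a(u)$ is uniform on $A$. Define
$$
D(x)=(u_i,a(u_i)),\qquad i=z(b(v)).
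$$
If $y=(u,a')$ covers $x$, then $D(x)=y$ exactly when $a(u)=a'$. This event has probability $6^{-\ell}$. Thus $\mathbb ED=W$ and $\operatorname{rank}D\le k$, so
$$
\underline{\mathrm{IC}}_{11}(W)\le\log k .
$$

In the negative case, the range of every map in a decomposition is a cover. Proposition A.1 shows that every such map has rank greater than $kt(K-1)/K^2$. By the choice of $K$, for every sufficiently large $q$ with $t\ge(K-2)\ln q-1$, we obtain
$$
\underline{\mathrm{IC}}_{11}(W)>\log k+\log\ln q-\epsilon .\tag{6}
$$

**Choice of parameters.** For (b), take $t=\lfloor(K-2)\ln d_0\rfloor$. By (5), $d(W)\le d_0$ when $d_0$ is large. Since $t$ and $\ell$ are constant, the reduction takes polynomial time. Now (6) with $q=d_0$ proves (b).

For (c), take $t=\lceil\ln^2N\rceil$. By (5), $\ln m\le t/(K-2)$ for large $N$. The reduction takes time $2^{\operatorname{polylog}N}$, and (6) with $q=m$ proves (c).

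Finally, let $G$ be the complete graph on six vertices. Every 3-coloring leaves at least three of its fifteen edges monochromatic, so $G$ falls in the negative case. As $t\to\infty$, we have $m\to\infty$, and (5) eventually gives $\ln m\le t/(K-2)$. Hence (6) holds with $q=m$.

On the other hand, $\tau(W)\le k$ implies $L(W)\le\log k$. This proves the last assertion of Theorem 3.2. Every map in a decomposition of these channels has rank greater than $2^{-\epsilon}\tau(W)\ln m$, so Proposition 4.2 is asymptotically sharp as well. ∎
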